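\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dual}{\stackrel{*}{\leftrightarrow}}

\begin{document}
\title{Absence of the 3-state Potts transition in the edge-cubic spin model on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordered phases of the edge-cubic spin model on the square lattice are studied by rigorous methods. Monte Carlo simulation has indicated that the model orders along a body diagonal of the cube, and that the remaining three-fold symmetry is broken at $T_l\simeq0.542$ by a continuous transition of the 3-state Potts class. We prove that such a transition is impossible. At every temperature, in every translation-ergodic Gibbs state, the magnetization is zero or points exactly along an axis of type $(100)$, $(110)$ or $(111)$. The sorted population numbers obey $(M_1-M_2)(M_3-M_4)=0$. Thus the phase that a Potts transition would produce does not exist, and the low-$T$ transition is of first order unless the magnetization vanishes there. An inequality for the correlation function also excludes Potts scaling with $\eta=4/15$ in a state magnetized along a diagonal. Finally, we solve a related model of the change from $(111)$ to $(110)$ order. It is equivalent to the 6-state Potts model, whose transition is weakly first order.
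\end{abstract}

\maketitle

\section{Introduction}

A system with a large symmetry group may lose that symmetry in several steps, as the planar clock models do \cite{jose}. The universality class of each step is usually read off from the symmetries of the two phases which it separates. In two dimensions there is a further constraint. Long range order is carried by infinite clusters, and disjoint clusters cannot cross in the plane. A phase allowed by group theory may therefore be forbidden by topology.

Here we show that this happens in the edge-cubic model, a ferromagnet with octahedral symmetry $O_h$ whose spins point to the 12 edges of a cube. Surungan, Kawashima and Okabe \cite{sko} simulated it on the square lattice and found transitions at $T_h=0.602(1)$ and $T_l=0.5422(2)$. Between them the magnetization points to a corner of the cube, and the three edges at that corner are equally populated. They concluded that one of these edges is selected at $T_l$ through a critical point of the 3-state Potts class, with exponents $5/6$ and $4/15$ \cite{wu}.

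Later simulations \cite{so} and corner transfer matrix calculations \cite{krcmar,ueda} have treated other polyhedral models, and the cubic fixed point in two dimensions has been examined by field theory \cite{calabrese}. To our knowledge the Potts identification has not been revised, and the phases of the edge-cubic model at intermediate temperatures have not been studied rigorously.

A count of states gives a reason for doubt. A Potts transition would split each of the 8 corner phases into three. This gives 24 phases, with magnetizations such as $(a,a,b)$, $a>b>0$, whereas there are only 12 ground states. We prove that these 24 phases do not exist at any temperature (Theorem \ref{lock}). Consequently the model can leave the corner phase only by a first-order transition or by losing its magnetization (Theorem \ref{first}). We also exclude the Potts critical state itself (Theorem \ref{corr}). No numerical input enters these theorems.

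The idea is that $b>0$ requires percolation of the spins with third component $s^3=1$, while $a>b$ requires percolation of the spins with $s^1>s^3$. No spin is of both kinds. Percolation of Wolff clusters \cite{wolff} has been used for $O(N)$ models by Patrascioiu and Seiler, Aizenman, and Chayes \cite{perc}. The difficulty here is to forbid the coexistence of two infinite clusters. The standard theorems assume the FKG inequality \cite{noncoex}, which is not available for this model. Without it coexistence can occur in the plane \cite{hm}, although there is a recent positive result for the half-plane \cite{kk}. We use instead the disorder variable of Kadanoff and Ceva \cite{kc} together with reflection positivity \cite{fils}. The underlying principle, that order and disorder parameters exclude each other, was proved for gapped quantum chains by Levin \cite{levin}.

Section II defines the model and sets up the tools. The theorems are stated and proved in Section III, and Section IV summarizes them and lists what remains open.

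\section{Model and Method}

We use spins of length $\sqrt2$, taken from the set
\[
S=\{(\pm1,\pm1,0),\ (\pm1,0,\pm1),\ (0,\pm1,\pm1)\}.
\]
The Hamiltonian of Ref.~\cite{sko} and its bond weight are then
\begin{equation}\label{ham}
H=-\frac J2\sum_{\langle ij\rangle}s_i\cdot s_j,\qquad
W(s,s')=e^{Ks\cdot s'},\qquad K=\frac{J}{2k_BT}>0 .
\end{equation}
A {\it phase} is a Gibbs state $\mu$ on $\mathbb Z^2$ which is invariant and ergodic under translations. Every translation-invariant Gibbs state is a mixture of phases \cite{georgii}. This includes every thermodynamic limit with periodic boundary condition. The populations and the magnetization of a phase are
\[
p(v)=\mu(s_0=v),\qquad m=\sum_{v\in S}p(v)\,v .
\]
Sorting the $p(v)$ gives $M_1\ge\dots\ge M_{12}$, the population numbers of Ref.~\cite{sko} taken per site.

\subsection{Embedded clusters}

The cube has nine mirror planes, with normals $\rho=\pm e_\alpha$ and $\rho=\pm e_\alpha\pm e_\beta$ ($\alpha\ne\beta$). Fix a normal $\rho$ and let $r$ be the corresponding reflection. Following Wolff \cite{wolff}, write $W=W_0+W_1$ with
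\[
W_0(s,s')=\min\{W(s,s'),\,W(rs,s')\}.
\]
Both terms are unchanged when $r$ acts on both arguments, and $W_0$ is also unchanged when $r$ acts on only one. Since
\[
s\cdot s'-(rs)\cdot s'=2(s\cdot\rho)(s'\cdot\rho)/|\rho|^2,
\]
we have $W_1(s,s')>0$ exactly when $(s\cdot\rho)(s'\cdot\rho)>0$.

Given spins drawn from a Gibbs state, declare each bond independently open ($\omega_{ij}=1$) with probability $W_1/W$, and closed ($\omega_{ij}=0$) otherwise. Call the joint law $\PP$. Conditionally on everything else, the spins in a finite set and the bonds touching it have weight $\prod W_{\omega_{ij}}(s_i,s_j)$. A {\it cluster} is a component of the graph of open bonds. Three properties follow at once.

\begin{itemize}
\item[(P1)] On a cluster with more than one site, $s\cdot\rho$ is nonzero and has constant sign.
\item[(P2)] Applying $r$ to the spins of a finite cluster preserves the weight.
\item[(P3)] Given the spins and all other bonds, a bond is closed with probability at least $e^{-4K}$.
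\end{itemize}

Two sites of the dual lattice are in the same {\it dual cluster}, written $u\dual u'$, if they are joined by a dual path crossing only closed bonds. We shall use the Burton--Keane theorem \cite{bk}: a translation-invariant bond process on $\mathbb Z^2$, in which every bond is present with positive probability given all the others, has almost surely (a.s.) at most one infinite component.

\subsection{The folded state}

An arbitrary phase is not known in advance to be reflection positive, so we first replace it by a state which is. The entropy argument is related to that of Ref.~\cite{gks}. Let $R_y$ be the spin configuration of the whole row at height $y$.

\begin{lemma}\label{fold}
For every phase $\mu$ there is a Gibbs state $\nu$ at the same $K$, invariant under the translations $(1,0)$ and $(0,2)$, such that

(i) the pair $(R_0,R_1)$ has the same law under $\nu$ and $\mu$;

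(ii) for every $y$, given $R_y$, the sequences $(R_{y+k})_{k\ge1}$ and $(R_{y-k})_{k\ge1}$ are independent and have the same law.
\end{lemma}

\begin{proof}
Let $\nu$ be the Markov chain of rows in which every pair $(R_{2k},R_{2k+1})$ and every pair $(R_{2k},R_{2k-1})$ has the $\mu$-law of $(R_0,R_1)$. A Markov chain is determined by the laws of its consecutive pairs, and is still Markov when read backwards. This gives (i), (ii) and the translation invariance. It also shows that $\nu$ and $\mu$ have the same energy per site.

Let $h(\cdot)$ be the entropy per column of a finite set of rows. For jointly stationary processes $X,Y$ with finitely many values, Pinsker's formula \cite{glasner} states that $h(X,Y)-h(Y)$ is the conditional entropy of $X_0$ given $X_{-1},X_{-2},\dots$ and the whole of $Y$. Take $X=R_n$. Conditioning lowers entropy, so
\[
h(R_0,\dots,R_n)-h(R_0,\dots,R_{n-1})\le h(R_{n-1},R_n)-h(R_{n-1}),
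\]
with equality for a Markov chain of rows. For both $\mu$ and $\nu$ the right side equals $h_\mu(R_0,R_1)-h_\mu(R_0)$. Hence the entropy per site of $\nu$ is at least that of $\mu$.

By the variational principle, a periodic state is Gibbs if and only if it minimizes the free energy per site (Ref.~\cite{georgii}, Theorem 15.39, with a two-site cell). Since $\mu$ is a minimizer, so is $\nu$.
\end{proof}

We call $\nu$ the {\it folded state}. From now on $\PP$ is built on $\nu$.

\section{Results and Discussion}

\subsection{Disorder variable and infinite clusters}

The first step is to show that order along a row suppresses long dual paths. Let $u_x=(x+\frac12,\frac12)$. A function $f$ on $S$ is {\it odd} if $f(rs)=-f(s)$.

\begin{lemma}\label{dis}
Let $f$ be odd and $\Sigma_n=\sum_{x=1}^n f(s_{(x,0)})$. Let $F$ be an event which depends only on $R_0$ and is unaffected by changing finitely many spins. Then
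\begin{equation}\label{disbound}
\PP(F,\ u_0\dual u_n)\le 2e^{4K}\sqrt{\nu(F,\ \Sigma_n\le0)} .
\end{equation}
\end{lemma}

\begin{proof}
The straight dual path from $u_0$ to $u_n$ crosses $n$ vertical bonds, which we call the seam. The disorder variable is
\[
D=\prod_{x=1}^n\frac{W(rs_{(x,0)},s_{(x,1)})}{W(s_{(x,0)},s_{(x,1)})}.
\]
Fix the spins outside a large box $\Lambda$; this decides whether $F$ occurs. The conditional mean of $D$ is $Z'/Z$. Here $Z$ is the partition function of $\Lambda$, and $Z'$ is the same with the twisted weight $W(rs,s')$ on the seam. Expand both in bond configurations $\omega$.

Suppose that $\omega$ has a dual path $\gamma$ from $u_0$ to $u_n$ inside $\Lambda$. The symmetric difference of the seam and the bonds crossed by $\gamma$ is the edge boundary of a set $V\subset\Lambda$. Apply $r$ to the spins in $V$. On the bonds not crossed by $\gamma$, this turns the twisted weights into the untwisted ones. The bonds crossed by $\gamma$ are closed, and their weight $W_0$ is unaffected by the reflection and by the twist. So $\omega$ contributes equally to $Z$ and $Z'$. All other contributions to $Z'$ are nonnegative. Letting $\Lambda$ increase to $\mathbb Z^2$, we obtain
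\begin{equation}\label{step1}
\PP(F,\ u_0\dual u_n)\le\nu(D1_F).
\end{equation}

Next let $G$ be any event depending only on $R_0$, and let $D'$ be defined as $D$ with row $1$ replaced by row $-1$. The Schwarz inequality and Lemma \ref{fold}(ii) give
\[
\nu(D1_G)^2\le\nu(G)\,\nu\big(1_G\,\nu(D|R_0)^2\big)=\nu(G)\,\nu(1_GDD').
\]
Let $U$ apply $r$ to the spins at $(1,0),\dots,(n,0)$. It multiplies the Boltzmann weight by $DD'$ and by two factors from the horizontal bonds at the ends of the segment. Each of these two is at least $e^{-4K}$. The Gibbs property therefore gives $\nu(1_GDD')\le e^{8K}\nu(UG)$, and
\begin{equation}\label{step2}
\nu(D1_G)\le e^{4K}\sqrt{\nu(G)\,\nu(UG)} .
\end{equation}
Split $F$ into $G_+=F\cap\{\Sigma_n>0\}$ and $G_-=F\cap\{\Sigma_n\le0\}$. Since $UG_+\subset G_-$, the right side of Eq.~(\ref{step2}) is at most $e^{4K}\sqrt{\nu(G_-)}$ for each part. Together with Eq.~(\ref{step1}) this proves the lemma.
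\end{proof}

Let $p_y(v)$ be the limiting fraction of the sites $(1,y),\dots,(n,y)$ which carry the spin $v$, and put $m_y=\sum_v p_y(v)v$. Let $\theta_y(v)$ be the fraction which carry $v$ and lie in an infinite cluster. By the ergodic theorem these limits exist a.s., and they are the conditional probabilities of the corresponding events at $(0,y)$, given the horizontally invariant events. They are unaffected by changing finitely many spins and bonds, because such a change moves only finitely many sites into or out of infinite clusters.

Finite clusters do not contribute to an asymmetry of the populations:
\begin{equation}\label{asym}
p_y(v)-p_y(rv)=\theta_y(v)-\theta_y(rv)\quad\mbox{a.s.}
\end{equation}
To see this, let $\Delta$ be the left side minus the right side, and let $A$ be $\{\Delta>0\}$ or $\{\Delta<0\}$. Writing $C$ for the cluster of $(0,y)$, we have
\[
\EE[\Delta1_A]=\PP(A,\ s_{(0,y)}=v,\ |C|<\infty)-\PP(A,\ s_{(0,y)}=rv,\ |C|<\infty),
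\]
which is zero by (P2).

\begin{lemma}\label{circ}
The following holds a.s.\ on the event that $p_y(v)\ne p_y(rv)$ for some $y$ and $v$. There is exactly one infinite cluster, and it contains a circuit around every finite set. If $\epsilon$ is the sign of $s\cdot\rho$ on this cluster, then for every row $z$
\begin{equation}\label{signs}
\epsilon\,m_z\cdot\rho>0,\qquad\mbox{and}\qquad p_z(w)\ge p_z(rw)\ \mbox{ whenever }\ \epsilon\,w\cdot\rho>0 .
\end{equation}
\end{lemma}

\begin{proof}
The proof of Lemma \ref{dis} applies to any row, so we may take $y=0$ and work on $F=\{p_0(v)>p_0(rv)\}$. For $f=1_v-1_{rv}$ we have $\nu(F,\Sigma_n\le0)\to0$, and hence $\PP(F,\ u_0\dual u_n)\to0$.

There is a.s.\ at most one infinite dual cluster. This follows from (P3) and the Burton--Keane theorem, applied to the average of $\PP$ and its vertical shift. Let $E_j$ be the event that $F$ occurs and $u_j$ lies in an infinite dual cluster. Then $\PP(E_0\cap E_n)\to0$. By horizontal invariance and the Schwarz inequality,
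\[
\PP(E_0)^2\le\frac1{n^2}\sum_{j,k=1}^n\PP(E_j\cap E_k)\longrightarrow0 .
\]
If an infinite dual cluster existed with positive probability on $F$, closing finitely many bonds would attach $u_0$ to it, and (P3) would give $\PP(E_0)>0$. So all dual clusters are finite on $F$. By planar duality every finite set is surrounded by an open circuit.

By Eq.~(\ref{asym}), $\theta_0(v)>0$ on $F$, so an infinite cluster exists. It meets every circuit around a sufficiently large box. Thus it contains all open circuits of this kind, and it is unique.

By (P1), $\theta_z(w)=0$ unless $\epsilon\,w\cdot\rho>0$. Equation (\ref{asym}) then gives the second statement in Eq.~(\ref{signs}), and also
\[
\epsilon\,m_z\cdot\rho=\sum_w|w\cdot\rho|\,\theta_z(w).
\]
It remains to show that $\Theta_z=\sum_w\theta_z(w)$ is positive for every $z$. Since $\Theta_0>0$, it suffices to show that $\Theta_z=0$ implies $\Theta_{z\pm1}=0$ a.s.

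On $A=\{\Theta_z=0\}$ the site $(0,z)$ is a.s.\ not in an infinite cluster. Suppose that, with positive probability on $A$, one of its vertical neighbors is. Copy the spin of this neighbor to $(0,z)$, open the bond between them, and close the other three bonds at $(0,z)$. The new local configuration has positive weight, $A$ still occurs, and $(0,z)$ is now in an infinite cluster. This is a contradiction.
\end{proof}

\subsection{Magnetization and population numbers}

We can now determine the possible types of order.

\begin{theorem}\label{lock}
At every temperature, the nonzero components of the magnetization $m$ of any phase have equal absolute values. Thus, up to a symmetry of the cube, the phase is of one of four types, with $a>0$:
\[
\begin{array}{ll}
\mbox{disordered, } m=0;\qquad & \mbox{face, } m=(a,0,0);\\
\mbox{edge, } m=(a,a,0);\qquad & \mbox{corner, } m=(a,a,a).
\end{array}
\]
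Moreover $p(v)$ is a nondecreasing function of $v\cdot m$. In particular,
\begin{equation}\label{gap}
(M_1-M_2)(M_3-M_4)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Call two mirror normals $\rho,\rho'$ {\it exclusive} if no $s\in S$ has both $s\cdot\rho>0$ and $s\cdot\rho'>0$. In the folded state the following hold a.s., for all mirrors.
\begin{itemize}
\item[(A)] $m_0\cdot\rho$ and $m_1\cdot\rho$ are both positive, both negative, or both zero.
\item[(B)] If $m_0\cdot\rho\ge0$ and $w\cdot\rho>0$, then $p_0(w)\ge p_0(rw)$.
\item[(C)] If $\rho,\rho'$ are exclusive, then $m_0\cdot\rho$ and $m_0\cdot\rho'$ are not both positive.
\end{itemize}
Statements (A) and (B) are trivial if every $p_y$ is invariant under $r$, and otherwise they follow from Eq.~(\ref{signs}). For (C), suppose that both products are positive. By Lemma \ref{circ} for $\rho$, the sites with $s\cdot\rho>0$ contain circuits around every finite set. By the same lemma for $\rho'$, the sites with $s\cdot\rho'>0$ contain an infinite path. The path shares a site with one of the circuits, which is impossible for an exclusive pair.

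The three statements involve only $R_0$ and $R_1$, so they also hold a.s.\ in the original phase $\mu$. By (A) and the translation invariance of $\mu$, the sign of $m_y\cdot\rho$ does not depend on $y$. By ergodicity it is a.s.\ constant. Since $m$ is the mean of $m_0$,
\begin{equation}\label{samesign}
\mathrm{sign}(m_0\cdot\rho)=\mathrm{sign}(m\cdot\rho)\quad\mbox{a.s.}
\end{equation}
Therefore (B) and (C) hold with $m$ and $p$ in place of $m_0$ and $p_0$.

The normals $e_3$ and $e_1-e_3$ are exclusive, because $s^3>0$ means $s^3=1\ge s^1$. Hence $m^1>m^3>0$ is impossible. The images of this pair under $O_h$ exclude $|m^\alpha|>|m^\beta|>0$ for all $\alpha,\beta$. This proves the first assertion.

Applying (B) to $\rho$ and $-\rho$ shows that $p$ is invariant under every mirror which contains $m$. For the four types these mirrors generate $O_h$, $C_{4v}$, $C_{2v}$ and $C_{3v}$. In each case the orbits on $S$ are the level sets of $v\cdot m$, whose sizes are listed in Table \ref{tab}.

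If $v\cdot w=1$, then $v-w$ is a mirror normal whose reflection exchanges $v$ and $w$. So (B) gives $p(v)\ge p(w)$ when $v\cdot m\ge w\cdot m$. In the chain
\[
(1,1,0),\ (1,0,1),\ (1,-1,0),\ (0,-1,1),\ (-1,-1,0)
\]
consecutive spins have scalar product 1. For each of the three nonzero forms of $m$, the chain passes through all levels in nonincreasing order. This proves the monotonicity. Finally, $M_3=M_4$ in an edge phase, and $M_1=M_2$ in the other three types.
\end{proof}

In the scenario of Ref.~\cite{sko}, the gap $M_3-M_4$ opens at $T_h$. The gap $M_1-M_2$ then grows continuously from zero at $T_l$, so that both are open just below $T_l$. Equation (\ref{gap}) forbids this in the thermodynamic limit. As soon as $M_1>M_2$, one has exactly $M_2=M_3=M_4=M_5$.

Apart from the value of the constant $e^{4K}$, the proof of (C) used only that $S$ is finite and invariant under the mirrors. It therefore applies to the icosahedral and dodecahedral models \cite{so,ueda}. There the five mirrors through a five-fold axis cut space into ten open wedges, none of which contains a spin. By (C), $m$ lies on a mirror through each of the six five-fold axes. A mirror contains only two of these axes, so $m$ lies on at least three mirrors. A nonzero magnetization in those models thus points along a three-fold or a five-fold axis.

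\subsection{Nature of the low temperature transition}

Let $m^*(K)$ be the spontaneous magnetization, that is, the maximum of $|m|$ over the translation-invariant Gibbs states. By strict convexity of $|m|^2$, a state attaining the maximum is a mixture of phases with the same vector $m$. We call the phases with $|m|=m^*$ {\it dominant}. We call $K$ a {\it first-order point} if $m^*$ is discontinuous at $K$, or if phases of two different types coexist at $K$.

\begin{theorem}\label{first}
(a) If $m^*(K_0)>0$ and $K_0$ is not a first-order point, then the dominant phases are of one and the same type throughout a neighborhood of $K_0$.

(b) If a corner phase exists at $K_1$, then some $K\ge K_1$ is a first-order point or has $m^*(K)=0$.

(c) The magnetization $m$ of a corner phase differs by at least $|m|/\sqrt3$ from that of any phase of another type, at any temperature.
\end{theorem}

\begin{proof}
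(a) Take dominant phases of a fixed type at couplings $K_n\to K_0$. A subsequence converges to a translation-invariant Gibbs state at $K_0$. By continuity of $m^*$, its magnetization has length $m^*(K_0)>0$, and it lies on an axis of the given type. So a phase of this type exists at $K_0$. Only one type exists there, and the claim follows.

(b) Unequal neighbors lower the bond weight by a factor of at least $e^{K}$, and the 12 ground states are related by symmetry. The standard Peierls argument gives $m^*\to\sqrt2$ as $K\to\infty$. A face phase has $|m|\le1$. A corner phase has $|m|\le2/\sqrt3$, since $s\cdot(1,1,1)\le2$. By Theorem \ref{lock}, the dominant phases at large $K$ are therefore edge phases. If (b) failed, they would be corner phases at $K_1$, and by (a) their type would be constant on $[K_1,\infty)$. This is a contradiction.

(c) Every component of $m$ has absolute value $|m|/\sqrt3$, while the magnetization of any other type has a zero component.
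\end{proof}

The simulations find a corner phase, and magnetic order at all lower temperatures \cite{sko}. Granted these two qualitative observations, the transition out of the corner phase is of first order.

So far we have excluded the phase on the cold side of a Potts transition. The critical state can be excluded separately. It would be a corner phase in which an observable odd under the exchange of two edges has slowly decaying correlations. An example is $f=1_{(1,1,0)}-1_{(0,1,1)}$, a local form of the order parameter $M_1-M_2$.

\begin{theorem}\label{corr}
Let $\mu$ be a phase with $m=(a,a,a)$, $a>0$. Let $f$ be odd under the exchange of $s^1$ and $s^3$, with $|f|\le1$. Put
\[
g(n)=\mu\big(f(s_{(0,0)})f(s_{(n,0)})\big),\qquad
q_\ell=\mu\Big(\sum_{x=1}^{\ell}s^3_{(x,0)}\le0\Big).
\]
Then for every $n\ge1$
\begin{equation}\label{gbound}
|g(n)|\le4e^{4K}\sum_{\ell>n}\ell\sqrt{q_\ell}.
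\end{equation}
\end{theorem}

\begin{proof}
Both sides depend only on the law of $R_0$, so we may work in the folded state. By Eq.~(\ref{samesign}) and Lemma \ref{circ}, each of the sets $\{s^1=1\}$ and $\{s^3=1\}$ a.s.\ contains circuits around every finite set.

Consider first the bonds of the mirror $\rho=e_1-e_3$. A cluster with $s\cdot\rho>0$ avoids $\{s^3=1\}$, and one with $s\cdot\rho<0$ avoids $\{s^1=1\}$. So all clusters are finite. By (P2), $|g(n)|$ is at most the probability that $(0,0)$ and $(n,0)$ lie in the same cluster, and the two signs of this cluster are equally likely. Hence $|g(n)|\le2\nu(B)$, where $B$ is the event that the two sites are joined by a path on which $s^3\le0$.

Now use the bonds of the mirror $e_3$. Their infinite cluster has $s^3=1$. On $B$ the two sites therefore lie in one component $V$ of the complement of this cluster. The set $V$ is finite and has connected complement. Its edge boundary is thus a dual circuit, and it crosses only closed bonds.

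Let $(i,0)$ and $(j,0)$ be the leftmost and rightmost sites of $V$ in row $0$. Then $i\le0$, $j\ge n$, and the dual circuit visits $u_{i-1}$ and $u_j$. For each $\ell=j-i+1>n$ there are at most $\ell$ such pairs $(i,j)$, so
\[
\nu(B)\le\sum_{\ell>n}\ell\,\PP(u_0\dual u_\ell).
\]
Lemma \ref{dis}, with the odd function $s^3$ and $F$ the whole space, completes the proof.
\end{proof}

At a critical point of the 3-state Potts class the order parameter has scaling dimension $\eta/2$, with $\eta=4/15$. In terms of the present variables, this scaling means
\begin{equation}\label{scal}
g(n)\asymp n^{-\eta},\qquad
\mu\Big(\Big[\frac1\ell\sum_{x=1}^\ell s^3_{(x,0)}-a\Big]^{2k}\Big)=O(\ell^{-k\eta})\quad(k=1,2,\dots).
\end{equation}
No corner phase satisfies Eq.~(\ref{scal}), for any $\eta>0$. Indeed, the second relation and Markov's inequality give $q_\ell=O(\ell^{-k\eta})$. For large $k$, Eq.~(\ref{gbound}) then gives $g(n)=O(n^{2-k\eta/2})$, which contradicts the first relation.

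\subsection{A solvable model of the corner-to-edge transition}

The symmetry argument for the 3-state Potts class holds the corner fixed. But an edge has two ends, and inside a closed ring of equal spins the system can pass to the other end. The effect of this freedom can be computed exactly in a height model of the kind introduced by Pasquier \cite{pasquier}.

Take a box of $N$ sites with spins $s_i\in S$. On every face $\phi$, including the outer one, place a corner spin $c_\phi\in\{\pm1\}^3$. Require $s_i\cdot c_\phi=2$ whenever $i$ borders $\phi$, so that the edge $s_i$ ends at the corner $c_\phi$. To the bond $ij$ separating the faces $\phi$ and $\phi'$, give the weight
\begin{equation}\label{toy}
\lambda\,\delta(s_i,s_j)+\delta(c_\phi,c_{\phi'}).
\end{equation}
If all corner spins are frozen to $(1,1,1)$, this is the 3-state Potts model.

Now fix only the outer corner spin to $(1,1,1)$. Expand the product of the weights, and call a bond open when the first term is chosen. Then $s$ is constant on clusters and $c$ is constant on dual clusters. These are nested alternately and form a tree. Given the dual cluster around it, a cluster has 3 possible spins. Given the cluster around it, a dual cluster has 2. A configuration $\omega$ with $|\omega|$ open bonds and $k$ clusters has $|\omega|-N+k$ inner dual clusters. Therefore
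\begin{equation}
Z=\sum_\omega\lambda^{|\omega|}\,3^{k}\,2^{|\omega|-N+k}
=2^{-N}\sum_\omega(2\lambda)^{|\omega|}\,6^{k}.
\end{equation}
This is the random-cluster form of the 6-state Potts model with free boundary condition. Its transition is at the self-dual point $2\lambda=\sqrt6$ and is of first order: the wired measure has an infinite cluster there, and the free measure does not \cite{dghmt}.

The two coexisting states are of corner and edge type. Given $\omega$, a cluster inside a dual cluster with spin $c$ has mean spin $\frac23c$, and a dual cluster inside a cluster with spin $s$ has mean spin $s$. So $\langle s_i\rangle=a(1,1,1)$, where $a$ is at least $\frac23$ times the probability that a given face at $i$ belongs to the outer dual cluster. At the transition this probability is bounded below uniformly in the box, since the dual of the free measure is the wired one. If instead the boundary bonds are opened and the boundary spins are fixed to $(1,1,0)$, we obtain the wired measure. Then $\langle s_i\rangle=a'(1,1,0)$, where $a'$ is at least the probability that $i$ is connected to the boundary.

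The correlation length of the free 6-state model at its transition is about 159 lattice spacings \cite{bw}. This is comparable to the sizes $L\le512$ of Ref.~\cite{sko}, and suggests why a first-order transition could have looked continuous there. The comparison is only heuristic, as we have not derived the model (\ref{toy}) from the Hamiltonian (\ref{ham}).

\section{Concluding Remarks}

We have proved that every phase of the edge-cubic model on the square lattice is of one of the four types in Table \ref{tab}. The three-fold symmetry of a corner phase (the group $C_{3v}$, denoted $C_{3h}$ in Ref.~\cite{sko}) cannot be broken continuously, and a corner phase cannot show Potts critical scaling. The reported 3-state Potts transition inside the ferromagnetic region is therefore excluded. Any change of the easy axis at nonzero magnetization is of first order.

Several questions remain open. We have not proved that the corner phase exists, or that the magnetization stays nonzero below $T_h$. The evidence for both is numerical. They are needed to conclude that a first-order transition occurs, but not to exclude the Potts scenario. First order here means a jump of the magnetization or coexistence of different types of phase; we have not proved a latent heat. The exponents of the high temperature transition are not addressed.

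\begin{table}[h]
\caption{The types of phase allowed by Theorem \ref{lock}. The last column gives the sizes of the groups of equal population numbers, starting from $M_1$.}
\label{tab}
\begin{tabular}{c|c|c|c|c}
\hline\hline
Type & $m$ & Symmetry of $p$ & Number of images of $m$ & Groups\\
\hline
Disordered & $0$ & $O_h$ & 1 & 12\\
Face & $(a,0,0)$ & $C_{4v}$ & 6 & 4, 4, 4\\
Edge & $(a,a,0)$ & $C_{2v}$ & 12 & 1, 4, 2, 4, 1\\
Corner & $(a,a,a)$ & $C_{3v}$ & 8 & 3, 6, 3\\
\hline
\end{tabular}
\end{table}

\end{document}
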